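\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\UB}{\mathrm{UB}}
\newcommand{\Cc}{C_{\mathrm{coh}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Capacity of Continuous-Time Noncoherent WSSUS Fading Channels under Peak Constraints in Time and Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity bounds of Durisi, B\"olcskei, and Shamai for peak-constrained wide-sense stationary uncorrelated scattering (WSSUS) Rayleigh fading channels apply to a diagonal approximation of the channel. We remove the approximation and the underspread assumption. Their upper bound can fail on the continuous-time channel. We prove that it holds, for every bandwidth and every compactly supported scattering function, after a correction of the order of the channel spread $\Delta$, and that this order is optimal. We also close the gap between the upper and lower bounds as $\Delta\to0$. For a brick-shaped scattering function, large receive power $P$, grid product $TF$, and any fixed peak-to-average power ratio, the capacity at the best bandwidth is $P-(1+o(1))P\sqrt{2TF\Delta\log(1/\Delta)}$.
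\end{abstract}

\section{Introduction}

If the input of a noncoherent WSSUS fading channel is not allowed to be peaky in time or in frequency, capacity vanishes at large bandwidth~\cite{MG,SH}. Durisi, B\"olcskei, and Shamai~\cite{DBS} bounded capacity under such a peak constraint by expressions that are explicit in the scattering function and that indicate a capacity-maximizing bandwidth. Their analysis leaves two questions open.

\subsubsection*{The continuous-time channel}
In~\cite{DBS}, and in the journal version~\cite{DSBS}, the transmit pulses are treated as eigenfunctions of the channel. The interference discarded by this approximation is studied in~\cite{book,DMB}. In~\cite{DMB} it is included in a lower bound under an average-power constraint, which is then compared with the capacity of the nonfading channel. Subramanian and Hajek~\cite{SH} give an upper bound for the continuous-time channel in terms of the input's ambiguity function. For a highly underspread channel, it is informative only far above the capacity-maximizing bandwidth. We know of no earlier converse for the continuous-time channel that contains the logarithmic penalty term of~\cite[Th.~1]{DBS}. Such a converse does not follow from the smallness of the interference: capacity vanishes at large bandwidth, but the interference power does not.

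\subsubsection*{The capacity-maximizing bandwidth}
For the diagonal model, the leading term of capacity at large bandwidth is known~\cite{DSBS,SWHL}. The bounds in~\cite{DBS,DSBS} identify the best bandwidth only coarsely. For block fading, the relevant scaling exponents are given in~\cite{ZTM}. Lozano and Porrat~\cite{LP} and G\'omez-Cuba \emph{et al.}~\cite{GDME} maximize a lower bound in closed form and confine the best bandwidth to an interval whose endpoints differ by a constant factor.

\subsubsection*{Contributions}
We keep the inputs and the constraints of~\cite{DBS}, send the signal through the continuous-time channel, and let the receiver observe the entire output waveform.
\begin{itemize}
\item \emph{Bounds without approximation:} Theorems~\ref{th:ub} and~\ref{th:lb} hold for every spread and every bandwidth. The upper bound is that of~\cite{DBS} with a correction of order $\Delta$.
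\item \emph{Accuracy of the diagonal model:} Theorem~\ref{th:sharp} shows that a correction of this order is necessary. Theorem~\ref{th:comp} compares the capacities of the two models at every bandwidth.
\item \emph{Matching bounds:} Theorem~\ref{th:asy} determines both capacity and its distance from $P$ up to a factor $1+o(1)$ as the spread vanishes, uniformly over all bandwidths with bounded signal-to-noise ratio (SNR). At the best bandwidth, the bounds of~\cite{DBS} determine this distance only within a factor $\sqrt{2\beta}$, even in the diagonal model. Here $\beta$ is the peak-to-average power ratio.
\end{itemize}

\subsubsection*{Proof techniques}
We bound the cost of channel uncertainty, for an arbitrary waveform, by the volume of its ambiguity function near the origin. That volume is controlled by a subadditivity argument in the spirit of the Fourier tail bounds for Boolean functions in~\cite{KO}. We also use the chain-rule decompositions of~\cite{DBS,SWHL}, the relation between mutual information and minimum mean-square error (MMSE)~\cite{GSV}, and a splitting of the noise as in~\cite{DMB}.

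\subsubsection*{Notation}
Logarithms are natural, and $f(t)=t-\log(1+t)$. Inner products are linear in the first argument, and $v\otimes v$ is the operator $\langle\cdot,v\rangle v$. The norm $\|\cdot\|$ is the $L^2$, $\ell^2$, or Hilbert--Schmidt norm. We write $a\sim b$ for $a/b\to1$.

\section{Channel and System Model}

For $\xi=(\tau,\nu)$ let $(U_\xi x)(t)=e^{j2\pi\nu t}x(t-\tau)$. The ambiguity function of $x$ is $A_x(\xi)=\langle U_\xi x,x\rangle$. The channel is
\begin{equation}\label{eq:ch}
y=s+z,\qquad s=\opH x=\int\sqrt{S(\xi)}\,U_\xi x\;\Xi(\mathrm d\xi),
\end{equation}
where $\Xi$ and $z$ are independent circularly symmetric white Gaussian noises of unit spectral density, on the plane and on the line. The scattering function $S$ has integral one and vanishes outside $\Omega=[-\tau_0,\tau_0]\times[-\nu_0,\nu_0]$. The spread $\Delta=4\tau_0\nu_0$ is arbitrary. This is the continuous-time channel of~\cite{DBS}, with the path loss absorbed into $P$. We set
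\[
\psi(q)=\frac1q\int\log\bigl(1+qS(\xi)\bigr)\dd\xi,\qquad
\Psi(\xi)=\int S(\xi')S(\xi'+\xi)\dd\xi'.
\]
The function $\psi$ is convex and decreasing, with $\psi(0)=1$.

Let $g$ be a Schwartz function such that the pulses $g_\lambda=U_\lambda g$, $\lambda=(kT,nF)\in T\mathbb Z\times F\mathbb Z$, are orthonormal. Such a $g$ exists whenever $TF>1$. The input is $x=\sum_\lambda x_\lambda g_\lambda$, where $x_\lambda=0$ unless $0\le k<K$ and $0\le n<N$. Put
\[
M=KN,\qquad W=NF,\qquad \rho=PTF/W,\qquad p_\lambda=|x_\lambda|^2 .
\]
For $\beta\ge1$, the constraints of~\cite{DBS} are
\begin{equation}\label{eq:con}
\E\|x\|^2\le\rho M,\qquad p_\lambda\le\beta\rho\quad\text{a.s. for all }\lambda .
\end{equation}
Capacity, in nat/s, is $C(W)=\limsup_{K\to\infty}(KT)^{-1}\sup I(x;y)$, with the supremum taken over all inputs that satisfy~\eqref{eq:con}.

We measure delay and Doppler in units of the grid, by $|\xi|^2=(\tau F)^2+(\nu T)^2$, and put
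\[
\epsilon=\max\{\tau_0F,\nu_0T\},\qquad a_\mu(\xi)=\langle U_\xi g,g_\mu\rangle .
\]
The letter $c$ denotes constants that depend only on $(g,T,F)$ and may change from line to line. Rescaling the time axis does not affect them. By dilating the pulse, one can therefore always \emph{match} the grid to the channel, so that $\tau_0F=\nu_0T$. Then
\[
\epsilon^2=TF\Delta/4 .
\]

We have $U_\xi U_\lambda=e_\lambda(\xi)U_\lambda U_\xi$ with $e_\lambda(\xi)=e^{j2\pi(\nu kT-\tau nF)}$. The \emph{diagonal model} of~\cite{DBS} replaces $U_\xi$ in~\eqref{eq:ch} by the map $g_\lambda\mapsto e_\lambda(\xi)g_\lambda$. Its noiseless output is
\[
s^\circ=\sum_\lambda h_\lambda x_\lambda g_\lambda,\qquad h_\lambda=\int\sqrt{S(\xi)}\,e_\lambda(\xi)\,\Xi(\mathrm d\xi).
\]
We mark its quantities with a circle; its capacity is $C^\circ(W)$.

\section{Capacity Bounds for the Continuous-Time Channel}

\subsection{Upper Bound}

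For $\delta\ge0$ define
\begin{equation}\label{eq:UB}
\UB(W,\delta)=\max_{0\le\alpha\le1}\left\{\alpha P\left[1-\psi\!\left((1+\delta)\frac{\beta P}{W}\right)\right]-\frac{W}{TF}\,f\bigl((1-\delta)^+\alpha\rho\bigr)\right\}.
\end{equation}
In this notation, \cite[Th.~1]{DBS} states that $C^\circ(W)\le\UB(W,0)$.

\begin{theorem}\label{th:ub}
There is a constant $c$, depending only on $(g,T,F)$, such that for all $\tau_0$, $\nu_0$, $S$, $P$, $\beta$, and $W$,
\[
C(W)\le\UB(W,c\epsilon^2).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ub}.
\end{IEEEproof}

\subsection{Lower Bound}

Let $\widetilde S$ be the convolution, in the delay variable, of $S|a_0|^2$ with the probability density $\phi_W(\tau)=\sin^2(\pi W\tau)/(\pi^2W\tau^2)$. Define
\[
\widetilde\psi(q)=1-\frac1q\int f\bigl(q\widetilde S(\xi)\bigr)\dd\xi,\qquad
\chi=1+\sum_{\mu\ne0}\Bigl(\int\Psi|a_\mu|^2\dd\xi\Bigr)^{1/2}.
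\]
Replacing $\widetilde S$ by $S$ turns $\widetilde\psi$ into $\psi$.

\begin{theorem}\label{th:lb}
For all $\tau_0$, $\nu_0$, $S$, $P$, $\beta$, and $W$,
\[
C(W)\ge P\max_{1\le\gamma\le\beta}\bigl\{1-\widetilde\psi(\gamma P/W)-\chi\gamma\rho\bigr\}.
\]
If $\epsilon\le1/4$, then $\chi\le1+c\epsilon$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lb}.
\end{IEEEproof}

The input behind this bound is the time-shared constant-modulus input of~\cite[Th.~2]{DBS}. The bound is a rigorous counterpart, at finite bandwidth, of the approximation stated after that theorem.

\subsection{Accuracy of the Diagonal Model}

\begin{theorem}\label{th:sharp}
Suppose that $\kappa=\int S^2\dd\xi<\infty$. For every grid point $\mu\ne0$ and every $\xi_1\in\mathbb R^2$,
\[
\liminf_{W\to\infty}WC(W)\ge\frac{P^2}{2}\Bigl(\beta\kappa-TF+\beta\,\Psi(\xi_1)|a_\mu(\xi_1)|^2\Bigr).
\]
\end{theorem}
\begin{IEEEproof}
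See Appendix~\ref{app:sharp}.
\end{IEEEproof}

This shows that the order $\epsilon^2$ in Theorem~\ref{th:ub} cannot be improved in general. If $\beta\kappa\ge2TF$ and $\delta\le1$, expanding~\eqref{eq:UB} gives
\[
\lim_{W\to\infty}W\,\UB(W,\delta)=\frac{P^2}{2}\bigl((1+\delta)\beta\kappa-(1-\delta)^2TF\bigr)\le\frac{P^2}{2}(\beta\kappa-TF+2\delta\beta\kappa).
\]
Take a matched grid and a brick-shaped $S$, that is, $S=1/\Delta$ on $\Omega$. Then $\Psi(0,\nu_0)=\kappa/2$. Hence $\UB(\cdot,\delta)$ can bound $C$ only if $\delta\ge|a_\mu(0,\nu_0)|^2/4$. For small $\epsilon$, this is at least a constant times $\epsilon^2$ as soon as $\partial_\nu a_\mu(0)\ne0$ for some $\mu\neq0$.

The last condition holds for every pulse supported in an interval shorter than $2/F$, such as a smoothly windowed OFDM pulse supported in $[0,T]$ with $1<TF<2$. Indeed, orthonormality forces the $1/F$-periodization of $|g(t)|^2$ to equal $F$. If $\partial_\nu a_{(0,nF)}(0)=0$ for all $n\ne0$, the periodization of $t|g(t)|^2$ would also be constant. But it equals $Ft$ on the part of the support that meets no translate. For all these pulses, the bound of~\cite[Th.~1]{DBS} is therefore exceeded on the channel~\eqref{eq:ch}.

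The two capacities are nevertheless close at every bandwidth.

\begin{theorem}\label{th:comp}
For all $\tau_0$, $\nu_0$, $S$, $P$, $\beta$, and $W$,
\[
\Bigl|\sqrt{P-C(W)}-\sqrt{P-C^\circ(W)}\Bigr|\le c\,\epsilon\sqrt{\beta P}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:comp}.
\end{IEEEproof}

We do not know whether the stronger estimate $|C-C^\circ|=O(\epsilon^2P)$ holds uniformly in $W$ for fixed $\beta$.

\section{Highly Underspread Channels and the Capacity-Maximizing Bandwidth}

Fix $(g,T,F)$ and $\beta$. Fix also a bounded probability density $S_0$ on $[-1/F,1/F]\times[-1/T,1/T]$ such that $\{S_0>0\}$ has the same area as its closure. We consider $S(\xi)=\epsilon^{-2}S_0(\xi/\epsilon)$, with $\tau_0=\epsilon/F$ and $\nu_0=\epsilon/T$, in the limit
\begin{equation}\label{eq:lim}
\epsilon\to0,\qquad P\tau_0\to\infty .
\end{equation}
The second condition makes the band edges negligible; it plays the role of the large-bandwidth assumption in~\cite[Th.~2]{DBS}. Let $\sigma$ be the area of $\{S>0\}$. For a brick-shaped scattering function, $\sigma=\Delta$.

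Let $\Cc(a,a')$ be the capacity of the scalar memoryless Rayleigh fading channel with unit fading and noise variances, fading known at the receiver, average power at most $a$, and peak power at most $a'$. Define the single-letter expression
\[
\Lambda(W)=P\max_{1\le\gamma\le\beta}\left\{\frac{\Cc(\gamma\rho,\beta\rho)}{\gamma\rho}-\psi\!\left(\frac{\gamma P}{W}\right)\right\}.
\]

\begin{theorem}\label{th:asy}
Fix $\rho_0<\infty$. In the limit~\eqref{eq:lim}, uniformly over all $W$ with $\rho\le\rho_0$,
\[
C(W)\sim\Lambda(W)\qquad\text{and}\qquad P-C(W)\sim P-\Lambda(W).
\]
The same holds for $C^\circ(W)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $W_0=P\sqrt{2TF/(\sigma\log(1/\sigma))}$. In the limit~\eqref{eq:lim},
\begin{equation}\label{eq:max}
P-\max_WC(W)\sim P\sqrt{2TF\,\sigma\log(1/\sigma)} .
\end{equation}
If $W/W_0\to r\in[0,\infty]$, then
\begin{equation}\label{eq:prof}
\frac{P-C(W)}{P-\max_{W'}C(W')}\to\frac12\min_{1\le\gamma\le\beta}\Bigl(\frac\gamma r+\frac r\gamma\Bigr).
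\end{equation}
\end{corollary}
\begin{IEEEproof}
Both statements are proved in Appendix~\ref{app:asy}.
\end{IEEEproof}

For $\beta=1$, the capacity-maximizing bandwidth is thus $(1+o(1))W_0$. For $\beta>1$, the bandwidths that attain~\eqref{eq:max} are asymptotically those in $[W_0,\beta W_0]$; our result does not locate the maximizer inside this interval.

For $TF=1$ and coherence length $1/\sigma$, the expression $W_0$ is the maximizer of the block-fading lower bound in~\cite{LP,GDME}. What is new here is the matching converse, and the passage to the channel~\eqref{eq:ch}. The converse of~\cite{DBS} gives $P-\max_W\UB(W,0)\sim P\sqrt{TF\sigma\log(1/\sigma)/\beta}$, which is smaller than~\eqref{eq:max} by the factor $\sqrt{2\beta}$. In particular, the gain from a larger $\beta$ that this converse allows does not occur to leading order.

\appendices

\section{Proof of Theorem~\ref{th:ub}}\label{app:ub}

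For a random signal $s$ of finite mean energy, independent of $z$, let $\D(s)$ be the relative entropy of $s+z$ with respect to $z$. Then $I(s;s+z)=\E\|s\|^2-\D(s)$. Given $x$, the signal $\opH x$ is Gaussian with covariance $\Sigma_x=\int S(\xi)\,U_\xi x\otimes U_\xi x\dd\xi$, whose trace is $\|x\|^2$. The chain rule gives
\begin{equation}\label{eq:chain}
I(x;y)=\E\|x\|^2-\D(s)-J,\qquad J=I(s;y|x)=\E\log\det(\I+\Sigma_x).
\end{equation}
If $\Pi$ is an orthogonal projection of rank $m$, data processing and the Gaussian maximum-entropy bound give
\begin{equation}\label{eq:maxent}
\D(s)\ge\D(\Pi s)\ge m\,f\bigl(\E\|\Pi s\|^2/m\bigr).
\end{equation}

\begin{lemma}\label{lem:pen}
For every nonzero $x\in L^2(\mathbb R)$, with $v(x)=\int_{2\Omega}|A_x|^2\dd\xi$,
\[
\log\det(\I+\Sigma_x)\ge\|x\|^2\,\psi\bigl(v(x)/\|x\|^2\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Put $q=v(x)/\|x\|^2$, and let $\Sigma^{(t)}$ be $\Sigma_x$ with $S$ replaced by $\min\{S,t\}$. For $\xi\in\Omega$,
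\[
\langle\Sigma^{(t)}U_\xi x,U_\xi x\rangle\le t\int_\Omega|A_x(\xi-\xi')|^2\dd\xi'\le tq\|x\|^2 .
\]
The path $\Sigma^{(t)}$ is absolutely continuous in trace norm and runs from $0$ to $\Sigma_x$. For almost every $t$, Jensen's inequality for the spectral measure gives
\[
\frac{\mathrm d}{\mathrm dt}\log\det(\I+\Sigma^{(t)})=\int_{S>t}\bigl\langle(\I+\Sigma^{(t)})^{-1}U_\xi x,U_\xi x\bigr\rangle\dd\xi\ge\int_{S>t}\frac{\|x\|^2}{1+tq}\dd\xi .
\]
Integrate over $t\in(0,\infty)$.
\end{IEEEproof}

To bound $v(x)$, we expand the ambiguity function. For $\lambda=(kT,nF)$ and $\mu=(k'T,n'F)$, let $\omega_{\lambda,\mu}=e^{-j2\pi TFkn'}$, so that $U_\lambda U_\mu=\omega_{\lambda,\mu}U_{\lambda+\mu}$. Then
\begin{equation}\label{eq:amb}
A_x=\sum_\mu a_\mu X_\mu,\qquad X_\mu=\sum_\lambda\omega_{\lambda,\mu}\,x_\lambda x_{\lambda+\mu}^*\,e_\lambda .
\end{equation}
In particular, $X_0=\sum_\lambda p_\lambda e_\lambda$. Let $Q=\{|\tau F|,|\nu T|\le1/2\}$. On every translate $Q'$ of $Q$, Parseval's identity gives
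\begin{equation}\label{eq:pars}
TF\int_{Q'}|X_\mu|^2\dd\xi=\sum_\lambda p_\lambda p_{\lambda+\mu}\le\|p\|^2 .
\end{equation}
We have $|a_\mu(\xi)|=|A_g(\xi-\mu)|$, and $A_g$ is a Schwartz function that vanishes at the nonzero grid points. So there is a $b<\infty$ such that, for all $Q'$,
\begin{equation}\label{eq:b}
\sum_{\mu\ne0}\ \sup_{0\ne\xi\in Q}\frac{|a_\mu(\xi)|}{|\xi|}\le b,\qquad \sum_\mu\sup_{\xi\in Q'}|a_\mu(\xi)|\le b .
\end{equation}
The triangle inequality in~\eqref{eq:amb} would lose a factor $1+O(\epsilon)$. The next lemma loses only $1+O(\epsilon^2)$.

\begin{lemma}\label{lem:vol}
Every input satisfies $TF\,v(x)\le(1+264\,b^2\epsilon^2)\,\|x\|^2\max_\lambda p_\lambda$.
\end{lemma}
\begin{IEEEproof}
Normalize so that $\max_\lambda p_\lambda=1$. Put $\mathcal E=\|x\|^2\ge\|p\|^2$ and $\mathcal B=\{|\tau F|,|\nu T|\le2\epsilon\}\supset2\Omega$. If $\epsilon>1/12$, then $\mathcal B$ is covered by $\lceil4\epsilon\rceil^2\le256\epsilon^2$ translates of $Q$. By~\eqref{eq:amb}--\eqref{eq:b}, each contributes at most $b^2\mathcal E$ to $TF\,v(x)$.

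Now let $\epsilon\le1/12$. Let $\mathsf m$ be the measure $TF|X_0|^2\dd\xi$ on $Q$, and put $d=\mathcal E-\mathsf m(\mathcal B)$. By~\eqref{eq:pars}, $\mathsf m(Q\setminus\mathcal B)\le d$. We claim that
\begin{equation}\label{eq:claim}
\int_{\mathcal B}|\xi|^2\dd\mathsf m\le256\,\epsilon^2d .
\end{equation}
For $t_0,t_1,t_2\in[0,1]$ we have $t_0(1-t_2)\le t_0(1-t_1)+t_1(1-t_2)$, as one checks at $t_1=0$ and $t_1=1$. Apply this to $p_\lambda,p_{\lambda+\mu},p_{\lambda+2\mu}$ with $\mu=(kT,0)$, and sum over $\lambda$. With $\vartheta=2\pi k\nu T$, the result is
\[
\int_Q(2\cos\vartheta-\cos2\vartheta)\dd\mathsf m\le\mathcal E .
\]
The integrand equals $1+2\cos\vartheta\,(1-\cos\vartheta)$ and is at least $-3$. Hence
\[
\int_{\mathcal B}2\cos\vartheta\,(1-\cos\vartheta)\dd\mathsf m\le d+3\,\mathsf m(Q\setminus\mathcal B)\le4d .
\]
Choose $k=\lfloor1/(12\epsilon)\rfloor\ge1/(24\epsilon)$. On $\mathcal B$ we then have $|\vartheta|\le\pi/3$, so $2\cos\vartheta\ge1$ and $1-\cos\vartheta\ge18(k\nu T)^2\ge(\nu T)^2/(32\epsilon^2)$. Thus $\int_{\mathcal B}(\nu T)^2\dd\mathsf m\le128\epsilon^2d$. The same argument with $\mu=(0,kF)$ bounds the integral of $(\tau F)^2$, and~\eqref{eq:claim} follows.

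By~\eqref{eq:amb}--\eqref{eq:b}, we can write $A_x=a_0X_0+|\xi|Y$ on $Q$, with $TF\int_Q|Y|^2\dd\xi\le b^2\mathcal E$. Also $|a_0|\le1$, and $|\xi|^2\le8\epsilon^2$ on $\mathcal B$. Expanding the square and using~\eqref{eq:claim} in the cross term gives
\[
TF\int_{\mathcal B}|A_x|^2\dd\xi\le\mathcal E-d+32\,b\epsilon\sqrt{d\,\mathcal E}+8b^2\epsilon^2\mathcal E\le(1+264\,b^2\epsilon^2)\,\mathcal E .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:int}
$\E\|s-s^\circ\|^2\le c\epsilon^2\,\E\|x\|^2$.
\end{lemma}
\begin{IEEEproof}
Given $x$, the left-hand side is the average, with weight $S(\xi)$, of $\|\sum_\lambda x_\lambda e_\lambda(\xi)U_\lambda(U_\xi g-g)\|^2$. It suffices to bound this by $c|\xi|^2\|x\|^2$. It is always at most $4\|x\|^2$, which settles the case $|\xi|>1$. For $0<|\xi|\le1$, the functions $(U_\xi g-g)/|\xi|$ form a bounded subset of the Schwartz space. The Gram matrix of $\{U_\lambda(U_\xi g-g)\}_\lambda$ therefore has absolute row sums at most $c|\xi|^2$.
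\end{IEEEproof}

To prove the theorem, let $\E\|x\|^2=\alpha\rho M$. Lemmas~\ref{lem:pen} and~\ref{lem:vol} give $J\ge\alpha\rho M\,\psi((1+c\epsilon^2)\beta P/W)$. Let $\Pi$ project onto the $M$ transmit pulses. Since $\Pi s^\circ=s^\circ$, Lemma~\ref{lem:int} gives $\E\|s-\Pi s\|^2\le c\epsilon^2\alpha\rho M$. By~\eqref{eq:maxent}, $\D(s)\ge Mf((1-c\epsilon^2)^+\alpha\rho)$. Insert both bounds in~\eqref{eq:chain} and divide by $KT$. \hfill$\blacksquare$

\smallskip
The proofs in this appendix and the next also apply to the diagonal model. There $a_0\equiv1$, $a_\mu\equiv0$ for $\mu\ne0$, and $A_x$ is replaced by $X_0$.

We record one consequence. Put $\Gamma=1-C(W)/P$ and $\Gamma^\circ=1-C^\circ(W)/P$. If $c\epsilon^2\le1/2$, then Theorem~\ref{th:ub} and $f'\le1$ give
\begin{equation}\label{eq:crude}
\min\{\Gamma,\Gamma^\circ\}\ge f(\rho/2)/\rho\ge\min\{\rho,1\}/12 .
\end{equation}

\section{Proof of Theorem~\ref{th:lb}}\label{app:lb}

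For $\epsilon\le1/4$, the function $\Psi$ vanishes outside $2\Omega\subset Q$. The bound on $\chi$ then follows from~\eqref{eq:b}.

Call an input \emph{phase-uniform} if $x_\lambda=\sqrt{p_\lambda}\,u_\lambda$, where the $u_\lambda$ are independent, uniform on the unit circle, and independent of $p$.

\begin{lemma}\label{lem:coh}
For a phase-uniform input and $y_t=\sqrt t\,s+z$,
\[
\E\bigl\|\E[s\,|\,y_t,\opH,p]\bigr\|^2\le2\chi t\,\E\|p\|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Condition on $(\opH,p)$. Put $B_{\lambda\lambda'}=\langle\opH g_\lambda,\opH g_{\lambda'}\rangle$ and $\hat u_\lambda=\E[u_\lambda|y_t]$. For complex $w$, $\E e^{2\Re(w^*u_\lambda)}\le e^{|w|^2}$. The variational formula for relative entropy, with $w=\hat u_\lambda$, shows that the posterior of $u_\lambda$ has relative entropy at least $|\hat u_\lambda|^2$ with respect to the prior. Revealing the other symbols gives
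\[
\E|\hat u_\lambda|^2\le I(u_\lambda;y_t)\le t\,p_\lambda B_{\lambda\lambda}.
\]
By Cauchy--Schwarz, the left-hand side of the lemma is at most
\[
t\sum_{\lambda,\mu}\E[p_\lambda p_{\lambda+\mu}]\;\E\Bigl[|B_{\lambda,\lambda+\mu}|\sqrt{B_{\lambda\lambda}B_{\lambda+\mu,\lambda+\mu}}\Bigr].
\]
The matrix $B$ has mean $\I$. By the Gaussian fourth-moment formula, $B_{\lambda,\lambda+\mu}$ has variance $\tr(\Sigma_{g_\lambda}\Sigma_{g_{\lambda+\mu}})=\int\Psi|a_\mu|^2\dd\xi\le1$. So the second expectation is at most $2$ for $\mu=0$, and at most $(2\int\Psi|a_\mu|^2\dd\xi)^{1/2}$ otherwise. Sum over $\lambda$ and then over $\mu$.
\end{IEEEproof}

\begin{lemma}\label{lem:fej}
If the symbols are independent, with mean zero and variance at most $a$, then
\[
\limsup_{K\to\infty}J/M\le a\,\widetilde\psi\bigl(a/(TF)\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Write $\Sigma_x=V_xV_x^*$, where $V_x\varphi=\int\sqrt{S}\,\varphi\,U_\xi x\dd\xi$. Let $\mathbb G=a\sum_\lambda V_{g_\lambda}^*V_{g_\lambda}$, summed over the $M$ transmit pulses. Then $\E V_x^*V_x\preceq\mathbb G$. Concavity and monotonicity of $\log\det$ give
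\[
J\le\log\det(\I+\mathbb G)=aM-\tr f(\mathbb G).
\]
Next, $\mathbb G\succeq a\sum_\lambda V_{g_\lambda}^*g_\lambda\otimes V_{g_\lambda}^*g_\lambda$. This operator has the same nonzero eigenvalues as $a\mathbf R$, where $\mathbf R_{\lambda\lambda'}=\int S|a_0|^2e_\lambda e_{\lambda'}^*\dd\xi$. The unit vectors $\mathbf e_\xi=M^{-1/2}(e_\lambda(\xi))_\lambda$ satisfy $MTF\int_Q\mathbf e_\xi\mathbf e_\xi^H\dd\xi=\I$. Since $f$ is increasing and convex,
\[
\tr f(\mathbb G)\ge\tr f(a\mathbf R)\ge MTF\int_Qf\bigl(a\,\mathbf e_\xi^H\mathbf R\,\mathbf e_\xi\bigr)\dd\xi .
\]
The Fej\'er kernel satisfies $N^{-1}|\sum_{n=0}^{N-1}e^{j2\pi nF\tau}|^2=F^{-1}\sum_l\phi_W(\tau-l/F)$, and similarly in Doppler. Hence $TF\,\mathbf e_\xi^H\mathbf R\mathbf e_\xi$ is the periodization, with cell $Q$, of the Doppler convolution $\widetilde S_K=\phi_{KT}*\widetilde S$. As $f$ is superadditive,
\[
\tr f(\mathbb G)\ge MTF\int_{\mathbb R^2}f\bigl(a\widetilde S_K/(TF)\bigr)\dd\xi .
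\]
Finally, $\widetilde S_K\to\widetilde S$ in $L^1$, and $f$ is $1$-Lipschitz.
\end{IEEEproof}

Take the phase-uniform input with $p_\lambda=a=\gamma\rho$. The relation between mutual information and MMSE~\cite{GSV} and Lemma~\ref{lem:coh} give
\[
I(x;y|\opH)=\int_0^1\Bigl(\E\|s\|^2-\E\bigl\|\E[s|y_t,\opH]\bigr\|^2\Bigr)\dd t\ge M(a-\chi a^2).
\]
Now use $I(x;y)\ge I(x;y|\opH)-J$ and Lemma~\ref{lem:fej}. Transmitting in only $\lfloor K/\gamma\rfloor$ of the $K$ time slots satisfies~\eqref{eq:con} and yields the theorem. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}

We add a quadratic phase to the on-off block input of~\cite{SWHL}. On a block $0\le k,n<\ell$ with $m=\ell^2$ points, let $u=\sum_\lambda u_\lambda g_\lambda$ with
\[
u_{(kT,nF)}=\zeta\exp\bigl(j2\pi[\Phi(k,n)+\theta_0+\theta_1k+\theta_2n]\bigr).
\]
Here $\zeta\in\{0,1\}$ has mean $1/\beta$, the $\theta_i$ are uniform on $[0,1]$, all four are independent, and $\Phi$ is a real quadratic form. The phase of $\omega_{\lambda,\mu}u_\lambda u_{\lambda+\mu}^*$ is affine in $(k,n)$. Since $\mu\ne0$, its slope can be given any value by the choice of $\Phi$. We choose $\Phi$ so that this product is proportional to $e_\lambda(-\xi_1)$.

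For $\zeta=1$ and $\ell\to\infty$, the functions $TF|X_0|^2/m$ and $TF|X_\mu|^2/m$ of $u$ are then periodic approximate identities, centered at $0$ and at $\xi_1$. Averaging over $\theta_1,\theta_2$ makes the terms in~\eqref{eq:amb} orthogonal, so $\E|A_u|^2\ge|a_0|^2\E|X_0|^2+|a_\mu|^2\E|X_\mu|^2$. Also $\|\Sigma_u\|^2=\int\Psi|A_u|^2\dd\xi$, where $\Psi$ is continuous and $\Psi(0)=\kappa$. The symbols $u_\lambda$ are uncorrelated, so $\beta\,\E\Sigma_u$ is an average of projections of rank $m$, and $\|\E\Sigma_u\|^2\le m/\beta^2$. Therefore
\begin{equation}\label{eq:var}
\liminf_{\ell\to\infty}\frac{\E\|\Sigma_u-\E\Sigma_u\|^2}{m}\ge\frac{\kappa+\Psi(\xi_1)|a_\mu(\xi_1)|^2}{\beta TF}-\frac1{\beta^2}.
\end{equation}

Fix $\ell$ and put $a=\beta\rho$. Transmit $x=\sqrt a\sum_iU_{\lambda_i}u^{(i)}$, with independent copies $u^{(i)}$ of $u$ on $\lfloor K/\ell\rfloor\lfloor N/\ell\rfloor$ disjoint blocks. This input satisfies~\eqref{eq:con}, and $I(x;y)\ge\sum_iI(u^{(i)};y)$. Let $\Pi$ project onto finitely many Hermite functions, and put $Y=\Pi(\Sigma_u-\E\Sigma_u)\Pi$. We show that as $a\to0$, uniformly in $i$, $K$, and $N$,
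\begin{equation}\label{eq:second}
I(u^{(i)};y)\ge\tfrac12a^2\,\E\|Y\|^2-o(a^2).
\end{equation}

Since $U_{\lambda_i}^*\opH U_{\lambda_i}$ has the law of $\opH$, we may shift block $i$ to the origin and write $u=u^{(i)}$. For a Schwartz function $\varphi$, the sum $\sum_\lambda|\langle U_\xi g_\lambda,\varphi\rangle|$ is bounded on $\Omega$. So, given $x$, the vector $\Pi s$ is Gaussian with covariance $O(a)$. In particular, all moments of $\Pi y$ are uniformly bounded. Define
\[
Z(u,y)=\bigl(\langle Yy,y\rangle-\tr Y\bigr)\,\mathbf 1\{\|\Pi y\|^2\le a^{-1/2}\}.
\]
Then $aZ=O(\sqrt a)$. For each fixed $y$, the mean of $Z$ under the prior of $u$ is zero. Thus $1+aZ$ is a conditional density for $u$ relative to its prior, and
\[
I(u;y)\ge\E\log(1+aZ)\ge a\,\E Z-\bigl(\tfrac12+o(1)\bigr)a^2\,\E Z^2 .
\]
The other blocks have mean zero and are independent of $u$. Hence $\E[\Sigma_x|u]$ is $a\Sigma_u$ plus an operator that does not depend on $u$. Without the indicator, the mean of $Z$ would therefore be $a\,\E\|Y\|^2$. By the moment bounds, the indicator changes it by $o(a)$. Moreover, $\E Z^2\to\E(\langle Yz,z\rangle-\tr Y)^2=\E\|Y\|^2$. This proves~\eqref{eq:second}.

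Summing over the blocks gives $\liminf_{W\to\infty}WC(W)\ge\beta^2P^2TF\,\E\|Y\|^2/(2m)$. Let $\Pi$ increase to the identity, and then apply~\eqref{eq:var}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:comp}}\label{app:comp}

Both capacities lie in $[0,P]$. We may therefore assume that $\epsilon$ is small enough for~\eqref{eq:crude} and $\chi\le2$ to hold. Put $w=s-s^\circ$, so that $\E\|w\|^2\le c\epsilon^2\rho M$ by Lemma~\ref{lem:int}. We compare the terms $J$ and $\D$ of~\eqref{eq:chain} in the two models.

Split the noise as $z=\sqrt{1-t}\,z_1+\sqrt t\,z_2$ with independent $z_1,z_2$. Data processing and concavity of mutual information in the SNR give
\[
J\le I(s^\circ;s^\circ+\sqrt{1-t}\,z_1|x)+I(w;w+\sqrt t\,z_2|x)\le\frac{J^\circ}{1-t}+\frac{\E\|w\|^2}{t}.
\]
The same holds with the two models exchanged. Optimizing over $t\in(0,1)$ yields
\begin{equation}\label{eq:J}
\bigl|\sqrt J-\sqrt{J^\circ}\bigr|\le c\epsilon\sqrt{\rho M}.
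\end{equation}

Given an input $x$, let $\tilde x$ be the phase-uniform input with the same magnitudes. It has the same energy and the same $J^\circ$. Let $\mathcal L$ be the log-likelihood ratio of $\tilde s^\circ+z$ with respect to $z$, and let $\hat s(y)=\E[\tilde s^\circ\,|\,\tilde s^\circ+z=y]$. For a fixed vector $w'$, the quantity $e^{\mathcal L(y+w')-\mathcal L(y)}$ is the posterior mean of $e^{2\Re\langle w',\tilde s^\circ\rangle}$. By Jensen's inequality, $\mathcal L(y+w')\ge\mathcal L(y)+2\Re\langle w',\hat s(y)\rangle$. Hence
\[
\D(s)\ge\E\mathcal L(s+z)\ge\E\mathcal L(s^\circ+z)-2\bigl(\E\|w\|^2\;\E\|\hat s(s^\circ+z)\|^2\bigr)^{1/2}.
\]
Both $\mathcal L(y)$ and $\|\hat s(y)\|$ depend only on the magnitudes $|\langle y,g_\lambda\rangle|$. These have the same joint law for $s^\circ+z$ and for $\tilde s^\circ+z$. So the first term on the right is $\D(\tilde s^\circ)$. Also, $\E\|\hat s\|^2$ is at most $\rho M$, and at most $4\beta\rho^2M$ by Lemma~\ref{lem:coh} and Jensen's inequality. We obtain
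\begin{equation}\label{eq:D}
\D(\tilde s^\circ)\le\D(s)+c\epsilon\rho M\sqrt{\beta\min\{\rho,1\}} .
\end{equation}
Apply~\eqref{eq:J} and~\eqref{eq:D} to nearly optimal inputs of the continuous-time channel, and note that $J\le\rho M-I(x;y)$. With~\eqref{eq:chain} and~\eqref{eq:crude}, this gives
\[
\Gamma^\circ\le\Gamma+c\epsilon\Bigl(\sqrt\Gamma+\epsilon+\sqrt{\beta\min\{\rho,1\}}\Bigr)\le\bigl(\sqrt\Gamma+c\epsilon\sqrt\beta\bigr)^2 .
\]

For the reverse inequality, the same argument with $w=0$ shows that $\D(\tilde s^\circ)\le\D(s^\circ)$. Phase-uniform inputs therefore suffice in the diagonal model. For such an input, take $\mathcal L$ and $\hat s$ from the continuous-time channel instead, and shift by $-w$. Lemma~\ref{lem:coh} then gives $\D(s)\le\D(s^\circ)+c\epsilon\rho M\sqrt{\beta\min\{\rho,1\}}$. As before, $\Gamma\le(\sqrt{\Gamma^\circ}+c\epsilon\sqrt\beta)^2$. \hfill$\blacksquare$

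\section{Proofs of Theorem~\ref{th:asy} and Corollary~\ref{cor}}\label{app:asy}

In this appendix, constants may also depend on $\beta$ and $S_0$. Put $q=P/W=\rho/(TF)$ and $L=q/\epsilon^2$. By~\eqref{eq:lim},
\begin{equation}\label{eq:edge}
\frac1{W\tau_0}=o(\rho),\qquad\text{and hence}\qquad N\epsilon=W\tau_0\to\infty .
\end{equation}
For $a\le a'$ we have
\begin{equation}\label{eq:cc}
a-a^2\le\Cc(a,a')\le\E\log(1+a|h_0|^2)\le\min\{\log(1+a),\,a-a^2+2a^3\}.
\end{equation}
The first inequality is the scalar case of the calculation in Appendix~\ref{app:lb}. By passing to subsequences, it suffices to treat three cases.

\subsubsection*{Case 1: $L$ is bounded}
Here $1-\psi(\beta q)=(\beta L)^{-1}\int f(\beta LS_0)\dd\xi$ is of exact order $L$, while $\psi(\beta q)$ is bounded away from zero and $\rho=o(L)$. By~\eqref{eq:cc}, $\Lambda/P=1-\psi(\beta q)+o(L)$. Theorem~\ref{th:ub} and the concavity of $1-\psi$ give $C/P\le(1+c\epsilon^2)(1-\psi(\beta q))$.

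By rescaling and~\eqref{eq:edge}, $\|\widetilde S-S\|=o(\|S\|)$. Since $|f(t)-f(t')|\le|t^2-t'^2|/2$ and $\|\widetilde S\|\le\|S\|$,
\[
|\widetilde\psi(\beta q)-\psi(\beta q)|\le\beta q\,\|\widetilde S-S\|\,\|S\|=o(L).
\]
Theorem~\ref{th:lb} now gives $C/P=\Lambda/P+o(L)$, which proves both assertions. The same argument applies to $C^\circ$.

\subsubsection*{Two estimates for $L\to\infty$}
Dominated convergence gives, uniformly in $\gamma\in[1,\beta]$,
\begin{equation}\label{eq:psi}
\psi(\gamma q)\sim\frac{\sigma}{\gamma q}\log L\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:tpsi}
\widetilde\psi(\gamma q)\le(1+o(1))\,\psi(\gamma q)+o(\rho).
\end{equation}
To see this, write $\widetilde\psi(\gamma q)=1-\int\widetilde S\dd\xi+(\gamma q)^{-1}\int\log(1+\gamma q\widetilde S)\dd\xi$. The function $|a_0|^2$ is smooth and attains its maximum $1$ at the origin, so $1-\int\widetilde S\dd\xi=O(\epsilon^2)=o(\rho)$. Fix $\eta>0$, and let $\sigma_\eta$ be the area of the $\eta\epsilon$-neighborhood of $\{S>0\}$. Outside this neighborhood, $\widetilde S$ has mass $O(1/(\eta W\tau_0))=o(\rho)$. The part inside contributes at most $\sigma_\eta(\gamma q)^{-1}\log(1+cL)$. The ratio $\sigma_\eta/\sigma$ does not depend on $\epsilon$, and it tends to $1$ as $\eta\to0$ by the assumption on $S_0$. This proves~\eqref{eq:tpsi}.

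\subsubsection*{Case 2: $\rho$ is bounded away from zero}
Then $L\to\infty$. The ratio $\Cc(a,a')/a$ is nonincreasing in $a$, by concavity. So~\eqref{eq:psi} gives $\Lambda/P=\Cc(\rho,\beta\rho)/\rho+o(1)$. By~\eqref{eq:cc}, this stays away from $0$ and $1$.

In the diagonal model, $I(x;y^\circ|\opH)-J^\circ\le I(x;y^\circ)\le I(x;y^\circ|\opH)\le M\Cc(\rho,\beta\rho)$. The last bound is attained by independent circularly symmetric symbols. For these, Lemma~\ref{lem:fej} and~\eqref{eq:tpsi} give $J^\circ/M=o(1)$. Hence $C^\circ/P=\Lambda/P+o(1)$. Theorem~\ref{th:comp} gives the same for $C$.

\subsubsection*{Case 3: $L\to\infty$ and $\rho\to0$}
Put
\[
\Theta=\min_{1\le\gamma\le\beta}\{\gamma\rho+\psi(\gamma q)\}.
\]
Then $\Theta\to0$, and $1-\Lambda/P\sim\Theta$ by~\eqref{eq:cc}. We have $\rho\le\Theta$ and $\epsilon^2=o(\Theta)$, and $\epsilon^2/\rho=o(\Theta)$ by~\eqref{eq:psi}. Theorem~\ref{th:lb} and~\eqref{eq:tpsi} give $\Gamma,\Gamma^\circ\le(1+o(1))\Theta$. By Theorem~\ref{th:comp}, it remains to show that $\Gamma^\circ\ge(1-o(1))\Theta$.

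Consider any input of the diagonal model, with $K\ge N$ and $\E\|x\|^2=\alpha\rho M$. Since $I(x;y^\circ)\le\alpha\rho M$, we may assume that $\alpha\ge1-\Theta$. Fix $\eta\in(0,1)$ and $R\ge1$. Tile the grid by squares $\mathcal T_i$ of $m=\lfloor\eta/\epsilon\rfloor^2$ points, and keep the tiles that contain a transmit pulse. By~\eqref{eq:edge}, they contain $M'=(1+o(1))M$ points. If $\mu$ is the difference of two points in one tile, then
\begin{equation}\label{eq:slow}
|e_\mu-1|\le8\pi\eta\quad\text{on }2\Omega .
\end{equation}
For a sequence $\varphi$ on the grid, let $\varphi^\sharp$ be its tile-wise average. Define $\gamma$ by $\E\|p^\sharp\|^2=\alpha\gamma\rho^2M$. The peak constraint gives $\gamma\le\beta$, and Cauchy--Schwarz gives $\gamma\ge\alpha M/M'=1-o(1)$. We bound both $J^\circ$ and $\D(s^\circ)$ in terms of this one parameter.

\emph{The term $J^\circ$.} In the diagonal model, $\sqrt{TF\,v(x)}$ is the supremum of $|\langle p,\varphi\rangle|$ over unit vectors $\varphi\in\ell^2$ whose Fourier series $\sum_\lambda\varphi_\lambda e_\lambda$ vanishes on $Q\setminus2\Omega$. There are fewer than $4m$ differences $\mu$ within a tile. So~\eqref{eq:slow} and Parseval's identity give
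\[
\|\varphi-\varphi^\sharp\|^2\le\frac1m\sum_\mu\|\varphi_{\cdot+\mu}-\varphi\|^2\le(16\pi\eta)^2 .
\]
Since $\langle p,\varphi^\sharp\rangle=\langle p^\sharp,\varphi\rangle$, it follows that
\[
TF\,v(x)\le\bigl(\|p^\sharp\|+16\pi\eta\|p\|\bigr)^2\le\|p^\sharp\|^2+c\eta\rho\|x\|^2 .
\]
Lemma~\ref{lem:pen} and Jensen's inequality with weight $\|x\|^2$ yield
\begin{equation}\label{eq:Jlow}
\frac{J^\circ}{\rho M}\ge\alpha\,\psi\bigl((\gamma+c\eta)q\bigr).
\end{equation}

\emph{The term $\D(s^\circ)$.} Pick a point $\lambda_i\in\mathcal T_i$ and set
\[
t_i=\frac1{\rho m}\sum_{\lambda\in\mathcal T_i}|h_\lambda|^2p_\lambda,\qquad t_i'=|h_{\lambda_i}|^2\,\frac{p^\sharp_{\lambda_i}}{\rho}.
\]
Let $u_i$ be $\min\{t_i,R\}$ rounded down to a multiple of $\eta$. It takes at most $1+R/\eta$ values. Since the noise is white, $\D(s^\circ)$ is at least the sum of the corresponding relative entropies of the tiles. Conditioning on $u_i$ increases that of tile $i$ by at most the entropy of $u_i$. Applying~\eqref{eq:maxent} conditionally gives
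\begin{equation}\label{eq:tiles}
\D(s^\circ)\ge\sum_im\,\E f(\rho u_i)-\frac{M'}m\log(1+R/\eta).
\end{equation}
By~\eqref{eq:slow}, $\E|h_\lambda-h_{\lambda_i}|^2\le(8\pi\eta)^2$ on $\mathcal T_i$. The triangle inequality then gives $\sum_im\,\E(\sqrt{t_i}-\sqrt{t_i'})^2\le c\eta^2M$. The map $r\mapsto\min\{r^2,R\}^2$ is $4R^{3/2}$-Lipschitz, so
\[
u_i^2\ge\min\{t_i',R\}^2-4R^{3/2}\Bigl|\sqrt{t_i}-\sqrt{t_i'}\Bigr|-2R\eta .
\]
The peak constraint gives $\min\{t_i',R\}\ge(p^\sharp_{\lambda_i}/\rho)\min\{|h_{\lambda_i}|^2,R/\beta\}$. Put $w_R=\frac12\E\min\{|h_0|^2,R/\beta\}^2$, which increases to $1$ as $R\to\infty$. The fading is independent of $p$, so
\[
\sum_im\,\E u_i^2\ge2w_R\alpha\gamma M-cR^{3/2}\eta M' .
\]
Now $f(\rho u_i)\ge\frac12(1-\rho R)\rho^2u_i^2$. The last term of~\eqref{eq:tiles}, divided by $\rho M$, is $O(\epsilon^2/\rho)=o(\Theta)$ for fixed $\eta$ and $R$. Therefore
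\begin{equation}\label{eq:Dlow}
\frac{\D(s^\circ)}{\rho M}\ge w_R\alpha\gamma\rho-cR^{3/2}\eta\rho-o(\Theta).
\end{equation}

Let $\gamma'=\max\{\gamma,1\}\in[1,\beta]$. Since $q\psi(q)$ is increasing, $\psi((\gamma+c\eta)q)\ge\psi(\gamma'q)/(1+c\eta)$. All error terms above are uniform in the input and in $K$. Inserting~\eqref{eq:Jlow} and~\eqref{eq:Dlow} in~\eqref{eq:chain} gives
\[
\liminf\frac{\Gamma^\circ}{\Theta}\ge\min\Bigl\{w_R,\frac1{1+c\eta}\Bigr\}-cR^{3/2}\eta .
\]
Let $\eta\to0$ and then $R\to\infty$. This completes the proof of Theorem~\ref{th:asy}. \hfill$\blacksquare$

\subsubsection*{Proof of Corollary~\ref{cor}}
The maximum exists because $W$ is a multiple of $F$ and $C(W)\to0$ by Theorem~\ref{th:ub}. Put $q_0=P/W_0$. If $W/W_0\to r\in(0,\infty)$, we are in Case~3, with $\log L\sim\frac12\log(1/\sigma)$. By~\eqref{eq:psi},
\[
\Gamma\sim\Theta\sim TFq_0\min_{1\le\gamma\le\beta}\Bigl(\frac\gamma r+\frac r\gamma\Bigr).
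\]
If $r=0$, then $\Gamma/q_0\to\infty$ by~\eqref{eq:crude}. If $r=\infty$, Theorem~\ref{th:ub} gives $\Gamma\ge\psi(2\beta q)$. This eventually exceeds $\psi(q_0/r')\sim TFq_0r'$ for every fixed $r'$, so again $\Gamma/q_0\to\infty$. The minimum of $\Gamma$ over $W$ is thus asymptotic to $2TFq_0=\sqrt{2TF\sigma\log(1/\sigma)}$. This proves~\eqref{eq:max} and~\eqref{eq:prof}. \hfill$\blacksquare$

\end{document}
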